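\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{eg}[prop]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}

\title[Ampleness bounds with tangency conditions]{Ampleness bounds for the enumeration of singular varieties with tangency conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

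\begin{document}

\begin{abstract}
Tzeng's universal polynomials count the sections of a sufficiently positive vector bundle whose zero loci have prescribed singularities and prescribed tangencies with a smooth divisor.
We lower the positivity required, in every dimension and rank and for all isolated complete intersection singularities.
It suffices that the bundle be $k$-very ample, where $k$ is the total Tjurina number plus the number of assigned points.
For nodal curves on surfaces this is optimal, for every number of nodes and every choice of tangency conditions.
The result follows from a finer bound in terms of cyclic submodules of the duals of the Tjurina modules.
Already for hypersurfaces, the finer bound can be exponentially smaller than the number of conditions imposed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{History of the problem}
G\"ottsche \cite{Gott} predicted that curves with $\delta$ nodes in a linear system $|L|$ on a surface are counted by a universal polynomial in Chern numbers. He expressed the count as an integral on a Hilbert scheme when $L$ is $(5\delta-1)$-very ample.
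Here a vector bundle $E$ is \emph{$k$-very ample} if $H^0(E)\to H^0(E|_Z)$ is onto for all finite subschemes $Z$ of length at most $k+1$.
The prediction was proved by Tzeng \cite{Tz1} and by Kool, Shende and Thomas \cite{KST}, who needed only $\delta$-very ampleness.
For nodal plane curves with tangency conditions along a line, counted by Caporaso and Harris \cite{CH}, Block \cite{Block} proved polynomiality in an explicit range by tropical methods.

Li and Tzeng \cite{LT} and Rennemo \cite{Renn} obtained universal polynomials for other singularities of curves and hypersurfaces. Ohmoto \cite{Ohm} has since obtained them for multi-singularity classes of proper maps.
The starting point of this article is \cite[Theorem~1.1]{Tz}, which treats vector bundles of any rank $r$ on varieties of any dimension $n$, together with tangency conditions.
It assumes that the bundle is $(N+n-r+1)$-very ample, where $N$ is the total length of finite schemes that determine the singularities.
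Each node of a hypersurface contributes $\binom{n+2}{2}-1$ to $N$, although it imposes a single condition.

We prove Tzeng's theorem under a bound which is always smaller than hers and never exceeds the number of conditions. It gives the ranges of Kool--Shende--Thomas and of Block as special cases.

\subsection{Conditions and their ranks}\label{sect:cond}
Throughout, $Y$ is a smooth connected complex projective variety of dimension $n$, $D\subset Y$ is a smooth divisor, and $E$ is a vector bundle of rank $r\le n$.
A \emph{singular point} of a section, or of a map to $\CC^r$, is a zero at which the differential is not surjective.

As in \cite{Tz}, we fix finite collections $\alpha,\beta$ of isolated complete intersection singularities (ICIS) of dimension $n-r-1$, a collection $\delta$ of ICIS of dimension $n-r$, and a list $\Omega$ of $|\alpha|$ distinct points of $D$.
A section $s$ has \emph{type $(\alpha,\beta,\delta)$} if
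\begin{enumerate}
\item $s|_D$ defines the ICIS $\alpha_i$ at the $i$-th point of $\Omega$;
\item the singular points of $s|_D$ outside $\Omega$ form exactly the collection $\beta$;
\item the singular points of $s$ outside $D$ form exactly the collection $\delta$.
\end{enumerate}
All these ICIS are singular, except that $\alpha$ may contain smooth points when $r=n-1$.\footnote{Passing through a point imposes $r$ conditions. The codimension formula of \cite{Tz} assigns it $n-1$, so that formula applies to smooth points only when $r=n-1$.}

We call a member $\sigma$ of $\alpha$, $\beta$ or $\delta$ a \emph{condition}, and call it \emph{assigned} if it belongs to $\alpha$.
Put $m=n$ for members of $\delta$ and $m=n-1$ otherwise. Let $R=\CC\{x_1,\dots,x_m\}$, with maximal ideal $\fm$.
We may assume that $\sigma$ is defined by some $F\in \fm R^r$, since otherwise there is nothing to count. Write $(F)$ for the ideal generated by the components of $F$, and set
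\[
\cK_e(F)=\sum_a R\,\partial_aF+(F)R^r,\qquad \cK(F)=\sum_a \fm\,\partial_aF+(F)R^r .
\]
The Tjurina number is $\tau(\sigma)=\dim R^r/\cK_e(F)$.
If $k(\sigma)$ is the degree of contact determinacy of $F$, then $N(\sigma)$ is the colength of $(F)+\fm^{k(\sigma)+1}$.
We also use the following notation, where $\perp$ denotes the space of linear forms on $R^r$ vanishing on a subspace.
\[
\begin{array}{l|ccc}
 & P(F) & c(\sigma) & \tau^*(\sigma)\\ \hline
\sigma \text{ unassigned} & \cK_e(F)^\perp & \tau(\sigma) & \tau(\sigma)\\
\sigma \text{ assigned} & \cK(F)^\perp & \tau(\sigma)+n-1 & \tau(\sigma)+1
\end{array}
\]
The space $P(F)$ is the conormal space to the condition, and its dimension is $c(\sigma)$.

Linear forms on $R^r$ are an $R$-module by $(a\lambda)(g)=\lambda(ag)$. The \emph{rank} of $\lambda$ is $\dim_\CC R\lambda$.
We call $\sigma$ \emph{$\mu$-closed} if the following holds: whenever a holomorphic one-parameter family of germs $F_z$ has type $\sigma$ for $z\neq0$, and $F_0$ is an ICIS with the same Milnor number, $F_0$ also has type $\sigma$.
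Weighted homogeneous ICIS of positive dimension are $\mu$-closed (Section \ref{sect:crit}).

\begin{defn}
Let $\kappa(\sigma)$ be the largest rank of an element of $P(F)$, and $\kappa^+(\sigma)$ the largest rank of an element of $(\fm\cK(F))^\perp$.
Put $\eps(\sigma)=0$ if $\sigma$ is $\mu$-closed, and otherwise
\[
\eps(\sigma)=\min\{\tau^*(\sigma),\,N(\sigma),\,\kappa^+(\sigma)\}-\kappa(\sigma).
\]
\end{defn}

For an unassigned hypersurface singularity, $\kappa(\sigma)$ is the largest length of a Gorenstein quotient of the Tjurina algebra. We check in \eqref{eq:ineq} that $\eps(\sigma)\ge0$. With $\sigma$ running over all conditions, put
\[
c=\sum c(\sigma),\qquad N=\sum N(\sigma),\qquad \kappa=\sum\kappa(\sigma),\qquad \eps=\max\eps(\sigma).
\]
Note that $\eps$ is a maximum rather than a sum. We assume there is at least one condition.

\subsection{Main results}
Let $T_{\beta,\delta}$ be the universal polynomial of \cite{Tz}, evaluated at the Chern numbers of $(Y,D,E)$ and the multiplicities of the ICIS in $\alpha$.

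\begin{theo}\label{thm:main}
If $E$ is $(\kappa+\eps)$-very ample, then a general linear subspace $\PP^c\subset\PP(H^0(E))$ contains exactly $T_{\beta,\delta}$ points of type $(\alpha,\beta,\delta)$. Moreover
\[
\kappa+\eps\le\sum_\sigma\min\{\tau^*(\sigma),N(\sigma)\}\le\min\{c,N\}.
\]
\end{theo}

\begin{coro}\label{cor:tau}
The conclusion holds, for all $n$ and $r$, whenever $E$ is
\[
\bigl(|\alpha|+\tau(\alpha)+\tau(\beta)+\tau(\delta)\bigr)\text{-very ample},
\]
where $\tau$ of a collection is the sum of its Tjurina numbers.
\end{coro}

Consider curves on a surface with $\nu$ nodes, having contact of order $i$ with $D$ at $a_i$ assigned points $(i\ge1)$ and at $b_i$ unassigned points $(i\ge2)$. Then
\begin{equation}\label{eq:CH}
\kappa+\eps=\kappa=c=\nu+\sum i\,a_i+\sum(i-1)\,b_i ,
\end{equation}
whereas \cite[Theorem~6.5]{Tz} asks for $3\nu+\sum i(a_i+b_i)+2$.
For plane curves of degree $d$ and a line $D$, let $b_1$ be the number of remaining transverse intersections. Then $c\le d$ reads $\sum_{i\ge1}b_i\ge\nu$, which is the range of \cite[Theorem~1.1]{Block}.
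For arbitrary surfaces, \eqref{eq:CH} is the exact threshold.

\begin{theo}\label{thm:sharp}
For every choice of $\nu$, $(a_i)$, $(b_i)$ with $c\geq1$, there are a surface $Y$, a smooth curve $D$, points $\Omega$ and a $(c-1)$-very ample line bundle $L$ such that the number of such curves in a general $\PP^c\subset|L|$ is strictly smaller than $T_{\beta,\delta}$.
\end{theo}

The proof of Theorem \ref{thm:main} also applies to singularities with moduli.
By an \emph{equisingularity class} we mean a contact invariant set of isolated hypersurface singularities, of fixed Milnor number and multiplicity, whose jets of high order form a smooth equidimensional closed subvariety of the locus of jets with that Milnor number.
Topological types of plane curve singularities are examples \cite[Chapter~II]{GLS}, and so are ordinary multiple points in any dimension.
We define $c(\sigma)$ and $\kappa(\sigma)$ for such a class in Section \ref{sect:sing}.

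\begin{theo}\label{thm:classes}
Let $\delta$ be a collection of equisingularity classes, any two of them equal or disjoint. If $L$ is a $\kappa$-very ample line bundle on $Y$, then the number of hypersurfaces with singularities exactly $\delta$ in a general $\PP^c\subset|L|$ is given by a universal polynomial in the Chern numbers of $(Y,L)$.
\end{theo}

For instance, an ordinary triple point contributes $(n^2+n+2)/2$ to $c$ but at most $n+2$ to $\kappa$. Example \ref{eg:exp} gives analytic types for which $\kappa+\eps$ is exponentially smaller than $c$.

\begin{rem}
We do not claim that $\kappa+\eps$ is minimal for each individual type outside Theorem \ref{thm:sharp}. In particular, we do not know whether $\eps$ can always be omitted.
\end{rem}

\subsection{Outline of the paper}
The polynomial $T_{\beta,\delta}$ is an integral on a Hilbert scheme, and we must show that no degenerate section contributes to it.
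As in \cite[Proposition~2.1]{KST}, we bound the dimension of a family of degenerate sections through its tangent space. Our task is to find $c+1$ independent conormal vectors, all of whose linear combinations have small rank.

Section \ref{sect:local} collects local facts, and Section \ref{sect:hilb} produces $c$ such vectors.
Section \ref{sect:deg} finds the last one. When singular points collide, run into $D$, or increase their Milnor number, it is a limit of evaluations at a nearby critical point, and these have rank one. Degenerations with constant Milnor number need another argument and are the source of $\eps$.
Theorems \ref{thm:main} and \ref{thm:classes} are proved in Section \ref{sect:univ}. Section \ref{sect:ex} contains the proof of Theorem \ref{thm:sharp} and the examples.

\section{Notations and local results}\label{sect:local}

\subsection{Functionals}
A \emph{functional} on $E$ is a finite sum of linear forms on stalks $E_p$, each vanishing on $\fm_p^jE_p$ for some $j$. Its rank is $\dim\cO_Y\lambda$, that is, the rank of the bilinear form $(a,g)\mapsto\lambda(ag)$.
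Rank is subadditive. A functional on $E|_D$ gives a functional on $E$ of the same rank.
We say that a vector space of functionals has rank at most $b$ if all its elements do.

The first lemma is a version for bundles of the fact that the span of a finite scheme is covered by the spans of its Gorenstein subschemes \cite[Section~2]{BB}.

\begin{lemm}\label{lem:inj}
If $E$ is $k$-very ample, then a space of functionals of rank at most $k+1$ injects into $H^0(E)^*$, whatever its dimension.
\end{lemm}
\begin{proof}
The annihilator of $\lambda$ in $\cO_Y$ defines a scheme $Z$ whose length is the rank of $\lambda$. Then $\lambda$ is a linear form on $H^0(E|_Z)$, onto which $H^0(E)$ surjects.
\end{proof}

\begin{lemm}\label{lem:lim}
Let $P_j$ be a sequence of $a$-dimensional spaces of functionals of rank at most $b$, supported in a compact subset of an analytic open set $U\subset Y$.
A subsequence has a limit $P$ of dimension $a$ and rank at most $b$, supported on limits of the supports.
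If holomorphic sections $g_j$ converge to $g$ locally uniformly on $U$, and $P_j$ annihilates $g_j$, then $P$ annihilates $g$.
\end{lemm}
\begin{proof}
We have $P_j\subset H^0(E|_{Z_j})^*$ for a scheme $Z_j$ of length at most $ab$ with the same support. We may take this length constant.
The pairs $(Z_j,P_j)$ then lie in a Grassmann bundle over a Hilbert scheme of $Y$, which is compact. A bound on the rank of a bilinear form, and the vanishing of a pairing, are closed conditions.
\end{proof}

\subsection{Singularities}\label{sect:sing}
Fix a large integer $d$ and let $J=R^r/\fm^{d+1}R^r$, identified with polynomial maps of degree at most $d$.
The connected algebraic group $G$ of $d$-jets of contact equivalences acts linearly on $J$. Its elements are pairs consisting of a coordinate change fixing the origin and a matrix in $GL_r(R/\fm^{d+1})$.

For a condition $\sigma$, let $\Sigma\subset J$ be the set of jets of type $\sigma$. If $\sigma$ is an ICIS, then $\Sigma$ is an orbit and $T_F\Sigma$ is the image of $\cK(F)$.
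We treat equisingularity classes at the same time. For such a class, take $k(\sigma)=\mu+1$, let $P(F)$ be the annihilator of $T_F\Sigma+\sum\CC\,\partial_aF$, and let $c(\sigma)=\codim_J\Sigma-m$. Let $\kappa(\sigma)$ be the largest rank occurring in any $P(F)$ with $F\in\Sigma$. A class is $\mu$-closed by definition, so $\eps(\sigma)=0$.

Write $k=k(\sigma)$. Two generating $r$-tuples of a module over a local ring differ by an invertible matrix. So determinacy gives
\begin{equation}\label{eq:det}
F\in\Sigma\ \text{ and }\ (F')+\fm^{k+1}=(F)+\fm^{k+1}\quad\Longrightarrow\quad F'\in\Sigma .
\end{equation}
It also gives $((F)+\fm^{k+1})R^r\subset\cK(F)$, and hence $\kappa(\sigma)\le N(\sigma)$.
If $\lambda\in\cK_e(F)^\perp$ then $R\lambda\subset\cK_e(F)^\perp$, and if $\lambda\in\cK(F)^\perp$ then $\fm\lambda\subset\cK_e(F)^\perp$. Thus for an ICIS
\begin{equation}\label{eq:ineq}
\kappa(\sigma)\le\min\{\tau^*(\sigma),N(\sigma),\kappa^+(\sigma)\}.
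\end{equation}
The inequalities in Theorem \ref{thm:main} follow.

For $F\in\Sigma$ let $\xi(F)$ be the scheme with ideal $(F)+\fm^{k+1}$. This defines a morphism from $\Sigma$ to the punctual Hilbert scheme of length $N(\sigma)$. Call its image $B$, and put
\[
\cV=\{(Z,F)\in\overline B\times J : F|_Z=0\}.
\]
This is a subbundle of corank $rN(\sigma)$ in $\overline B\times J$.

\begin{lemm}\label{lem:B}
The projection $\cV\to J$ has image in $\overline\Sigma$. The preimage of $\Sigma$ is the graph of $\xi$, and is open and dense. The set $B$ is open in $\overline B$ and smooth of dimension $rN(\sigma)-\codim_J\Sigma$.
\end{lemm}
\begin{proof}
By \eqref{eq:det} the graph is dense in each fiber of $\cV$ over $B$, hence dense in $\cV$. This proves the first claim and shows that the preimage of $\Sigma$ is open.
The graph is closed in $\overline B\times\Sigma$, so it equals that preimage.
Thus the smooth variety $\Sigma$ is an open subset of a vector bundle over $\overline B$, with image $B$. The last claim follows.
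\end{proof}

\subsection{Critical points}\label{sect:crit}
Let $F$ be a holomorphic map from an open subset of $\CC^m$ to $\CC^r$, where $m\ge r$, and let $\ell\subset\CC^r$ be a line through $0$.
Let $C_\ell(F)$ be the subspace of $F^{-1}(\ell)$ defined by the $r\times r$ minors of $dF$. For a germ $F$, let $e_\ell(F)$ be the length of $C_\ell(F)$ at the base point.
We use the following facts. See \cite{Loo} for (A) and for the inequality in (B).

\begin{itemize}
\item[(A)] If $F$ defines an ICIS, then $e_\ell(F)$ is finite for general $\ell$. When it is finite, $F^{-1}(\ell)$ is an ICIS and the L\^e--Greuel formula holds:
\[
e_\ell(F)=\mu(F^{-1}(0))+\mu(F^{-1}(\ell)).
\]
In a deformation of $F$ over a smooth base, the spaces $C_\ell$ form a finite flat family near the base point. Indeed, the total space has the expected codimension and is therefore Cohen--Macaulay.
\item[(B)] In a one-parameter deformation $X_z$ of an ICIS $X_0$ one has $\sum_x\mu(X_z,x)\le\mu(X_0)$. If equality holds for all small $z$, then $X_z$ has at most one singular point.
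This non-splitting theorem is due to Gabrielov, Lazzeri and L\^e for hypersurfaces, and is \cite[Theorem~1.1]{CNOT} for ICIS.
In dimension zero $\mu$ is the length minus one, so equality means that $X_z$ has a single point.
\end{itemize}

An ICIS of positive dimension has $\tau\le\mu$, with equality if it is weighted homogeneous \cite{Gr, LS}. Since $\tau$ increases on the boundary of an orbit, weighted homogeneous ICIS of positive dimension are $\mu$-closed. Smooth points are also $\mu$-closed.

Let $e(\sigma)$ be the minimum of $e_\ell$ on germs of type $\sigma$. It does not depend on $\ell$, because $GL_r$ acts. From now on $d\ge\max\{k(\sigma),e(\sigma)\}+2$ for every condition.
By Nakayama's lemma, the equality $e_\ell(F)=e(\sigma)$ depends only on the $d$-jet of $F$. It holds on a dense Zariski open subset of $\Sigma$.

\begin{lemm}\label{lem:partials}
Let $\sigma$ be singular, and let $F\in\overline\Sigma$ satisfy $e_\ell(F)=e(\sigma)$. Suppose $F_j\in\Sigma$, $F_j\to F$ and $T_{F_j}\Sigma\to M$. Then $\partial_1F,\dots,\partial_mF$ are linearly independent modulo $M$.
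\end{lemm}
\begin{proof}
For $F'\in J$ near $F$, let $b(F')\in\CC^m$ be the center of mass, counted with lengths, of the part of $C_\ell(F')$ near the origin. By (A) the total length is $e(\sigma)\geq 1$, and $b$ is holomorphic, being given by traces.
If $F'\in\Sigma$, the length at the origin is already at least $e(\sigma)$, so $b(F')=0$. Hence $db$ vanishes on $T_{F_j}\Sigma$, and $db_F$ vanishes on $M$.
On the other hand $b(F(x+v))=-v$, so the vectors $db_F(\partial_aF)$ form a basis of $\CC^m$.
\end{proof}

In particular the partial derivatives of $F\in\Sigma$ are independent modulo $T_F\Sigma$; for an orbit it is enough to know this at one point. So $\dim P(F)=c(\sigma)$, and $\codim_J\Sigma$ equals $c(\sigma)$ if $\sigma$ is assigned and $c(\sigma)+m$ if not. For a smooth point in $\alpha$ these equalities are immediate.

\section{Hilbert schemes}\label{sect:hilb}

List the conditions as $\sigma_1,\sigma_2,\dots$, with associated sets $\Sigma_i$ and $B_i$.
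Local coordinates near $D$ are always chosen so that $D=\{x_n=0\}$, and $E$ is trivialized on each chart.
Given a local section $f$ and a point $p_i$, the \emph{$i$-th jet} of $f$ is the $d$-jet at $p_i$ of $f$ if $\sigma_i\in\delta$, and of $f|_D$ otherwise, translated to the origin.

Let $\cH^\circ$ be the set of pairs $\eta=(Z,(p_i))$ of the following kind. The \emph{marked points} $p_i$ are distinct. They are the points of $\Omega$ for $\alpha$, lie on $D$ for $\beta$, and lie off $D$ for $\delta$. The scheme $Z$ is $\coprod Z_i$, where $Z_i$ is a member of $B_i$ translated to $p_i$, inside $D$ for $\alpha$ and $\beta$.
By Lemma \ref{lem:B}, $\cH^\circ$ is smooth of dimension $rN-c$.

Let $\cH$ be the closure of $\cH^\circ$ in $Y^{[N]}\times\prod_iY$, where $Y^{[N]}$ is the Hilbert scheme of $N$ points. Put $W=H^0(E)$ and
\[
\cI=\{(\eta,s)\in\cH\times W: s|_Z=0\}.
\]
Call $(\eta,s)\in\cI$ \emph{good} if $\eta\in\cH^\circ$, the $i$-th jet of $s$ lies in $\Sigma_i$ for every $i$, and all singular points of $s$ and of $s|_D$ are marked. This is a constructible condition.

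Let $S$ be a complex manifold and let $t\mapsto(\eta_t,s_t)$ be a holomorphic map $S\to\cI$. To \emph{shrink} $S$ means to replace it by a nonempty open ball in it.
We may not be able to deform $s_t$ to a global section with the prescribed singularities. The next lemma, a form of Whitney's wing lemma \cite{Wh}, does this locally on $Y$ and holomorphically in $t$.

\begin{lemm}\label{lem:wing}
Let $\Sigma_i'\subset\Sigma_i$ be dense Zariski open subsets. Let $U$ be a disjoint union of coordinate balls containing the marked points of all $\eta_t$.
After shrinking $S$, there are a disc $\Delta$ and holomorphic families $\eta_{t,z}\in\cH$ and $f_{t,z}\in\Gamma(U,E)$ over $S\times\Delta$ such that
\begin{enumerate}
\item $\eta_{t,0}=\eta_t$ and $f_{t,0}=s_t|_U$;
\item for $z\ne0$, $\eta_{t,z}\in\cH^\circ$ and the $i$-th jet of $f_{t,z}$ lies in $\Sigma_i'$ for all $i$.
\end{enumerate}
\end{lemm}
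\begin{proof}
Let $\Pi$ be the space of sections over $U$ that are polynomial of bounded degree on each ball. Take the bound so large that $\Pi$ interpolates on all schemes of length $N$, and on $d$-jets at any distinct marked points.
Let $\cH_U\subset\cH$ be the open set where the marked points lie in $U$. Then
\[
A=\{(t,\eta,v)\in S\times\cH_U\times\Pi : (s_t+v)|_Z=0\}
\]
is an affine bundle over $S\times\cH_U$, which we may take of positive rank.
Let $A^\circ\subset A$ be the set where $\eta\in\cH^\circ$ and the jets of $s_t+v$ lie in the $\Sigma_i'$.
For fixed $t$ and $\eta\in\cH^\circ$, these jets run through the whole product of the corresponding fibers of the bundles $\cV$. By Lemma \ref{lem:B}, $A^\circ$ is dense and its complement is analytic.

Embed $S$ in $A$ by $t\mapsto(t,\eta_t,0)$, and let $\widetilde A$ be the normalized blowup of $A$ along $S$. Some component of the exceptional divisor dominates $S$.
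At a general point of this component, both it and $\widetilde A$ are smooth, it is submersive over $S$, and it locally contains the preimage of $A\setminus A^\circ$.
So there are local coordinates $(t,y,z)$ on $\widetilde A$ in which $t$ is the projection to $S$ and the component is $\{z=0\}$. Restrict to $y=0$ and put $f_{t,z}=s_t+v$.
\end{proof}

We call a family satisfying (1) and (2) a \emph{wing}. Taking $S$ to be a point shows that for every $(\eta,s)\in\cI$ the $i$-th jet of $s$ lies in $\overline{\Sigma}_i$.

A dot will denote the derivative along any coordinate of $S$, with $z$ fixed. If $j_{t,z}$ is the $i$-th jet of $f_{t,z}$, then
\begin{equation}\label{eq:chain}
\dot{\jmath}_{t,z}=\text{the $i$-th jet of }\ \dot f_{t,z}+\sum_a\dot p_{i,a}\,\partial_af_{t,z},
\end{equation}
and $\dot p_i=0$ if $\sigma_i$ is assigned. For $z\neq0$ the left side is tangent to $\Sigma_i$. So $P(j_{t,z})$, regarded as a space $P_i(t,z)$ of functionals at $p_i(t,z)$, annihilates every $\dot f_{t,z}$. Letting $z\to0$ in Lemma \ref{lem:lim} gives the following.

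\begin{lemm}\label{lem:P}
After shrinking $S$, for all $t$ and $i$ there is a space $P_i(t)$ of functionals at $p_i(t)$, of dimension $c(\sigma_i)$ and rank at most $\kappa(\sigma_i)$, which annihilates every $\dot s_t$.
There is also such a space $P(t)$, supported on the marked points, of dimension $c$ and rank at most $\kappa$. \qed
\end{lemm}

Here $P(t)$ is a limit of $\bigoplus_iP_i(t,z)$, so it has dimension $c$ even when marked points of $\eta_t$ coincide.

\begin{coro}\label{cor:finite}
If $E$ is $(\kappa-1)$-very ample, the image of $\cI$ has codimension at least $c$ in $W$.
\end{coro}
\begin{proof}
Take for $S$ a ball in a component of the image over which $\cI$ has a holomorphic section. The tangent space to $S$ is annihilated by $P(t)$, which injects into $W^*$ by Lemma \ref{lem:inj}.
\end{proof}

\section{Degenerate sections}\label{sect:deg}

\begin{prop}\label{prop:bad}
If $E$ is $(\kappa+\eps)$-very ample, then the points of $\cI$ which are not good have image of codimension at least $c+1$ in $W$.
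\end{prop}

\begin{proof}
Suppose not. By generic smoothness there is a locally closed submanifold $S\subset W$ of codimension at most $c$, with a holomorphic lift $t\mapsto(\eta_t,s_t)$ to $\cI$ none of whose values is good.
After shrinking, any given constructible property of $(\eta_t,s_t)$ holds for all $t$ or for none. In particular, which marked points coincide and which lie on $D$ is independent of $t$.
The $\dot s_t$ span the tangent space of $S$, so Lemma \ref{lem:inj} gives:
\begin{quote}
$(*)$ For no $t$ is there a $(c+1)$-dimensional space of functionals of rank at most $\kappa+\eps+1$ annihilating every $\dot s_t$.
\end{quote}
We deduce in three steps that $(\eta_t,s_t)$ is good, which is a contradiction.

\medskip
\textbf{Step 1.} \emph{All singular points of $s_t$ and of $s_t|_D$ are marked.}

Otherwise, after shrinking, we can choose an unmarked one $p(t)$ holomorphically. Let $\theta\neq0$ be a covector annihilating the image of the differential of $s_t$, respectively of $s_t|_D$, at $p(t)$.
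Differentiating $s_t(p(t))=0$ gives $\theta(\dot s_t(p(t)))=0$. The functional $g\mapsto\theta(g(p(t)))$ has rank one and is supported away from $P(t)$. Adding it to $P(t)$ contradicts $(*)$.

In particular $s_t$ and $s_t|_D$ have finitely many singular points.

\medskip
\textbf{Step 2.} \emph{The marked points of $\eta_t$ are distinct, those belonging to $\delta$ lie off $D$, and the Milnor number at $p_i(t)$ is that of $\sigma_i$.}

Let $q(t)$ be a marked point; it may carry several labels $i$. Near it we consider the following maps $\rho$ to $Y$:
\begin{itemize}
\item if $q(t)\notin D$, the identity;
\item if $q(t)\in D$, the double cover $\rho(x)=(x_1,\dots,x_{n-1},x_n^2)$;
\item if $q(t)\in D$ and $r<n$, also the inclusion of $D$.
\end{itemize}
The double cover is Arnold's device for boundary singularities \cite{Ar}. For it, the singular points of $f\circ\rho$ are the two preimages of each singular point of $f$ off $D$, together with the singular points of $f|_D$.
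We also write $q(t)$ for its unique preimage under $\rho$. By Step 1, $s_t\circ\rho$ defines an ICIS there, possibly smooth.

Choose a general line $\ell=\CC u$. Shrink $S$ so that $e_\ell(s_t\circ\rho)$ at $q(t)$ is finite and constant, for every $q$ and $\rho$.
Take a wing with
\[
\Sigma_i'=\{F\in\Sigma_i: e_\ell(F)=e(\sigma_i)\}.
\]
Fix $q$ and $\rho$, and put $F_{t,z}=f_{t,z}\circ\rho$. By (A), after shrinking $S$ and $\Delta$, the spaces $C_\ell(F_{t,z})$ near $q(t)$ form a finite flat family $C\to S\times\Delta$. Its fiber over $(t,0)$ is supported at $q(t)$.

We claim that $\rho$ maps every point of $C$ to a marked point of $\eta_{t,z}$.
Suppose this fails on an irreducible component of $C$. By flatness, its normalization is finite and surjective over $S\times\Delta$.
Near a general point of the divisor $\{z=0\}$, the normalization has coordinates $(t,w)$ in which this divisor is $\{w=0\}$.
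We obtain a function $z(t,w)$ vanishing exactly for $w=0$, and points $x(t,w)\in C_\ell(F_{t,z(t,w)})$ such that $\rho(x(t,w))$ is unmarked for $w\ne0$. Write
\begin{equation}\label{eq:value}
F_{t,z(t,w)}(x(t,w))=h(t,w)\,u .
\end{equation}
Since $x(t,0)=q(t)$, we have $h(t,0)=0$. Move to a general $t$ and multiply $w$ by a unit. Then either $h=0$ or $h$ is a power of $w$. In both cases $h$ does not depend on $t$.

The family $f_{t,z(t,w)}$ is again a wing, with parameter $w$. For $w\ne0$, choose $\theta\ne0$ annihilating the image of $dF_{t,z(t,w)}$ at $x(t,w)$. Differentiate \eqref{eq:value} in $t$, with $w$ fixed, and apply $\theta$. We find that the rank one functional
\[
g\longmapsto\theta\bigl(g(\rho(x(t,w)))\bigr)
\]
annihilates all $t$-derivatives of the new wing. It is supported at an unmarked point. Together with $\bigoplus_iP_i(t,z(t,w))$, it therefore spans a space of dimension $c+1$ and rank at most $\kappa+1$ which annihilates these derivatives.
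By Lemma \ref{lem:lim}, its limit as $w\to0$ contradicts $(*)$. The claim is proved.

In particular $F_{t,z}$ vanishes at every point of $C$. Put $X_z=F_{t,z}^{-1}(0)$ and $X_z'=F_{t,z}^{-1}(\ell)$ near $q(t)$. Flatness and the L\^e--Greuel formula give
\[
\mu(X_0)+\mu(X_0')=\sum_{x\in C_{t,z}}\bigl(\mu(X_z,x)+\mu(X_z',x)\bigr).
\]
The inequality in (B), applied to both families, now forces $\mu(X_0)=\sum_x\mu(X_z,x)$. Hence $X_z$ has at most one singular point.

If $q(t)\notin D$, it follows that $q(t)$ carries just one label.
If $q(t)\in D$, apply the conclusion to the double cover. A label from $\delta$ would give two singular points, so there is none. There is also at most one singular label from $\alpha$ and $\beta$.
Smooth labels occur only when $r=n-1$. In that case apply the conclusion to the inclusion of $D$. Then $X_z$ is zero-dimensional and has a single point, so again there is just one label.

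Finally, take for $\rho$ the identity if this label $\sigma_i$ is in $\delta$, and the inclusion of $D$ otherwise. The equalities above show that the germ of $s_t\circ\rho$ at $p_i(t)$ has
\begin{equation}\label{eq:const}
\mu=\mu(\sigma_i)\qquad\text{and}\qquad e_\ell=e(\sigma_i).
\end{equation}

\medskip
\textbf{Step 3.} \emph{The $i$-th jet of $s_t$ lies in $\Sigma_i$.}

Write $\sigma$, $\Sigma$, $B$ for $\sigma_i$, $\Sigma_i$, $B_i$. Let $j_{t,z}$ be the $i$-th jet of the wing, and suppose that $j_t=j_{t,0}$ lies in $\overline\Sigma\setminus\Sigma$ for all $t$.
By \eqref{eq:const}, $\sigma$ is not $\mu$-closed. So $\Sigma$ is the orbit of a singular ICIS.

We give two constructions of a space of functionals at $p_i(t)$, for some $t$, which has dimension $c(\sigma)+1$ and annihilates every $\dot s_t$.
The first has rank at most $\min\{\tau^*(\sigma)+1,\kappa^+(\sigma)\}$, and the second has rank at most $N(\sigma)+1$. So one of them has rank at most $\kappa(\sigma)+\eps(\sigma)+1$.
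Its sum with the spaces $P_{i'}(t)$, $i'\neq i$, is direct by Step 2, and contradicts $(*)$.

\smallskip
\emph{First construction.}
Let $G_1\subset G$ consist of the pairs in which the coordinate change has identity linear part and the matrix is the identity at the origin. This is a normal unipotent subgroup.
Its orbits in $J$ are closed, by the Kostant--Rosenlicht theorem. The tangent space to $G_1F$ at $F$ is the image of $\fm\cK(F)$.

Fix $F_*\in\Sigma$, with stabilizer $G_*$. Let $\pi:\Sigma=G/G_*\to Q=G/G_1G_*$ be the projection, and let $\overline Q$ be a projective closure of $Q$. The map
\[
\varphi(g,t,z)=\pi(g\cdot j_{t,z})
\]
from $G\times S\times\Delta$ to $\overline Q$ is meromorphic. So it is holomorphic near a general point of $\{z=0\}$.

There we have $\varphi(g,t,0)\notin Q$. Otherwise a local section of $G\to Q$ gives elements $g_z\in G$, continuous at $z=0$, with $g_z^{-1}g\cdot j_{t,z}\in G_1F_*$ for $z\ne0$. This orbit is closed, so $j_t\in\Sigma$, contrary to our assumption.

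On an affine neighborhood of $\varphi(g,t,0)$, choose a regular function $h$ which vanishes on $\overline Q\setminus Q$ and has $h\circ\varphi\not\equiv0$. Near a general point of $\{z=0\}$ we can write $h\circ\varphi=w^a$, where $a\ge1$ and $w$ is a unit times $z$.
After composing $\pi$ with the action of an element of $G$, we may assume that this point has $g=1$.

For small $z\ne0$, the differential of $h\circ\pi$ at $j_{t,z}$ is a nonzero linear form on $T_{j_{t,z}}\Sigma$. It vanishes on $\fm\cK(j_{t,z})$, because $\pi$ is constant on $G_1$-orbits. Its kernel therefore defines a \emph{submodule} $M_z\subset R^r$ of colength $\tau(\sigma)+m+1$, with
\[
\fm\cK(j_{t,z})\subset M_z\subset\cK(j_{t,z}).
\]
This submodule contains the derivatives of $g\cdot j_{t,z}$ in $g$ and in $t$, taken at $g=1$ with $w$ fixed.

Let $M$ be a limit of the $M_z$ as $z\to0$. It is a submodule of the same colength, and it contains $\cK(j_t)$ and every $\dot\jmath_t$. The space $P=M^\perp$ has rank at most $\kappa^+(\sigma)$. Put
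\[
P'=\{\lambda\in P:\lambda(\partial_1j_t)=\dots=\lambda(\partial_mj_t)=0\}.
\]
By \eqref{eq:const} and Lemma \ref{lem:partials}, $\dim P'=\tau(\sigma)+1$. Since $\fm\,\partial_aj_t\subset\cK(j_t)\subset M$ for all $a$, we have $\fm P\subset P'$.
Hence $P'$ has rank at most $\tau(\sigma)+1$, and $P$ has rank at most $\tau(\sigma)+2$.

Take $P$ if $\sigma$ is assigned and $P'$ if it is not. In both cases the dimension is $c(\sigma)+1$. The space annihilates every $\dot s_t$ by \eqref{eq:chain}; truncation does not matter, since $M\supset\fm^dR^r$.

\smallskip
\emph{Second construction.}
This adapts Step 2 of the proof of \cite[Proposition~5.2]{Tz}.
Let $Z_t$ be the part of the scheme of $\eta_t$ supported at $p_i(t)$. Its translate to the origin lies in $\overline B$. Translates of members of $\overline B$ to allowed positions depend on $rN(\sigma)-c(\sigma)$ parameters.

If the translate lies in $\overline B\setminus B$, put $Z_t'=Z_t$.
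If it lies in $B$, let $I_t$ be its ideal. The space $I_t/(\fm I_t+\fm^{k(\sigma)+1})$ has dimension at most $r$. By \eqref{eq:det} and Nakayama's lemma, the components of $j_t$ do not span it.
After shrinking, choose holomorphically a hyperplane containing them. This adds at most $r-1$ parameters, and defines a scheme $Z_t'\supset Z_t$ of length $N(\sigma)+1$ on which $s_t$ vanishes.

In both cases let $N'$ be the length of $Z'_t$. The map $t\mapsto Z_t'$ has rank at most $rN'-c(\sigma)-1$, and we may assume this rank constant. For directions tangent to its fibers we have $\dot s_t|_{Z_t'}=0$.
So the restrictions $\dot s_t|_{Z_t'}$ span a subspace of codimension at least $c(\sigma)+1$ in $H^0(E|_{Z_t'})$. Its annihilator has rank at most $N'\le N(\sigma)+1$, and contains the required space. This completes Step 3.

\medskip
By Step 3 and Lemma \ref{lem:B}, the part of the scheme of $\eta_t$ at $p_i(t)$ is $\xi$ of the $i$-th jet of $s_t$. With Step 2 this gives $\eta_t\in\cH^\circ$. With Step 1 it follows that $(\eta_t,s_t)$ is good.
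\end{proof}

\section{Universal polynomials}\label{sect:univ}

Let $E^{[N]}$ be the bundle on $Y^{[N]}$ with fibers $H^0(E|_Z)$. The image of $\cH$ in $Y^{[N]}$ is the variety $Y_\Omega(\alpha,\beta,\delta)$ of \cite[Section~5.1]{Tz}. As there, put
\[
d^\Omega_{\alpha,\beta,\delta}(Y,D,E)=\deg\bigl(c_{rN-c}(E^{[N]})\cap[Y_\Omega(\alpha,\beta,\delta)]\bigr).
\]
We use two known results about this number. Neither needs any ampleness.

\begin{theo}\label{thm:known}
\begin{enumerate}
\item \textup{(Tzeng \cite[Theorem~6.3 and the proof of Theorem~1.1]{Tz}.)} For collections of ICIS, $d^\Omega_{\alpha,\beta,\delta}(Y,D,E)=T_{\beta,\delta}$.
\item \textup{(Rennemo \cite[Theorem~1.1]{Renn}.)} Let $B_1,B_2,\dots$ be finitely many constructible subsets of punctual Hilbert schemes of $\CC^n$, each a union of isomorphism classes. The integral of a Chern class of $E^{[N]}$ over the closure of the set of schemes $\coprod Z_i\subset Y$, with $Z_i$ of a type in $B_i$, is a universal polynomial in the Chern numbers of $(Y,E)$.
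\end{enumerate}
\end{theo}

Let $\gamma$ be the number of type-preserving permutations of the labels within $\beta$ and within $\delta$.
Different types in the same collection have non-isomorphic schemes $\xi$, by \eqref{eq:det} applied with the smaller value of $k$. So $\cH\to Y_\Omega(\alpha,\beta,\delta)$ has degree $\gamma$ over each component.
For $\PP^c\subset\PP(W)$, restriction to $Z$ defines a section $\zeta$ of $E^{[N]}\boxtimes\cO(1)$ on $\cH\times\PP^c$, and
\begin{equation}\label{eq:top}
\int_{\cH\times\PP^c}c_{rN}\bigl(E^{[N]}\boxtimes\cO(1)\bigr)=\gamma\, d^\Omega_{\alpha,\beta,\delta}(Y,D,E).
\end{equation}

\begin{prop}\label{prop:count}
If $E$ is $(\kappa+\eps)$-very ample, a general $\PP^c\subset\PP(W)$ contains exactly $d^\Omega_{\alpha,\beta,\delta}(Y,D,E)$ points of type $(\alpha,\beta,\delta)$.
\end{prop}
\begin{proof}
The set in Proposition \ref{prop:bad} is a cone of codimension at least $c+1$. So for general $\PP^c$, all zeros of $\zeta$ are good.

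At a good point, consider the derivative of $(\eta,s)\mapsto s|_Z$,
\[
T_\eta\cH^\circ\oplus W\longrightarrow H^0(E|_Z).
\]
Let $F_i$ be the $i$-th jet of $s$. By Lemma \ref{lem:B}, $\cV$ is isomorphic to $\Sigma_i$ near $(Z_i,F_i)$. So the variations of $Z_i$ in $B_i$ have as image the restriction of $T_{F_i}\Sigma_i$ to $Z_i$. Moving an unassigned point adds the restrictions of the $\partial_aF_i$.
A linear form vanishing on the whole image therefore lies in $\bigoplus_iP(F_i)$ and vanishes on $W$. Its rank is at most $\kappa$, so it is zero by Lemma \ref{lem:inj}.

Thus $\cI$ is cut out transversally at good points. By the Kleiman--Bertini theorem, the zeros of $\zeta$ are simple for general $\PP^c$, and \eqref{eq:top} is their number.
By Lemma \ref{lem:B}, each section of type $(\alpha,\beta,\delta)$ underlies exactly $\gamma$ good points, one for each labeling.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:classes} and Corollary \ref{cor:tau}]
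Theorem \ref{thm:main} follows from Proposition \ref{prop:count}, Theorem \ref{thm:known}(1) and \eqref{eq:ineq}. The corollary follows because $\sum\tau^*(\sigma)=|\alpha|+\tau(\alpha)+\tau(\beta)+\tau(\delta)$.
For Theorem \ref{thm:classes}, take $D$ empty, recall that $\eps=0$, and use Theorem \ref{thm:known}(2).
\end{proof}

\section{Sharpness and examples}\label{sect:ex}

\subsection{Nodal curves on surfaces}
A node has $\kappa(\sigma)=\tau^*(\sigma)=1$. Contact of order $i$ is defined by $F=x^i$, with $\cK_e(F)=(x^{i-1})$ and $\cK(F)=(x^i)$. So $\kappa(\sigma)=\tau^*(\sigma)=c(\sigma)$ and $\eps(\sigma)=0$ in each case, which gives \eqref{eq:CH}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $Y$ be the Hirzebruch surface $\mathbb F_2$, with fiber class $\Phi$ and negative section $\Gamma$. Let $H=\Gamma+2\Phi$, so that $H\cdot\Gamma=0$.
The system $|H|$ is base point free and embeds $Y\setminus\Gamma$, and $aH+b\Phi$ is very ample for $a,b\ge1$. Put
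\[
L=(c+1)H+(c-1)\Phi=(c-1)(H+\Phi)+2H .
\]
This bundle is $(c-1)$-very ample and has degree $c-1$ on $\Gamma$. So the curves containing $\Gamma$ form a linear subspace of codimension $c$ in $|L|$.
The residual class $L-\Gamma=cH+(c+1)\Phi$ is very ample and has degree $c+1$ on $\Gamma$.

Choose a divisor $\Xi$ on $\Gamma$ with $a_i+b_i$ points of multiplicity $i$ for each $i\geq 2$, and $a_1+1$ simple points. Let $\Omega$ consist of $a_i$ of the points of multiplicity $i$, for each $i$.
Let $D$ be a general member of $|(c+2)H+(\deg\Xi)\Phi|$ cutting out $\Xi$ on $\Gamma$. Such members exist because restriction to $\Gamma$ is surjective.
The class $D-\Gamma$ is very ample, so $D$ is smooth: away from $\Xi$ by Bertini's theorem, and along $\Xi$ because $\Gamma$ plus a general member of $|D-\Gamma|$ is smooth there.
Being ample, $D$ is irreducible. No member of $|L|$ contains $D$, since $(L-D)\cdot\Phi<0$.

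Non-reduced curves have codimension greater than $c$ in $|L|$. Indeed, those containing $2\Gamma$ form a proper subspace of $|L-\Gamma|$.
Any other non-reduced curve has $c+1$ singular points off $\Gamma$. As in Step 1 of Proposition \ref{prop:bad}, the tangent space to a family of such curves at a general member consists of sections vanishing at these points. The points impose independent conditions on $cH$, and hence on $L$.

Now take a general $\PP^c\subset|L|$. By Corollary \ref{cor:finite}, the zero locus of $\zeta$ has finite image in $\PP^c$. Each curve in this image has finitely many singular points and meets $D$ in a finite set.
So on each connected component of the zero locus, both the curve and the marked points are constant. The schemes $Z$ then lie in one fixed finite subscheme of $Y$, and $E^{[N]}\boxtimes\cO(1)$, with $E=L$, is globally generated on the reduced component.
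By \cite[Theorem~12.1(a) and Proposition~14.1]{Fu}, every component contributes a nonnegative amount to \eqref{eq:top}, and an isolated zero contributes at least $1$.

By Lemma \ref{lem:B}, a zero with $\eta\in\cH^\circ$ and with all jets in the $\Sigma_i$ is isolated. Each curve to be counted gives $\gamma$ such zeros.
But $\PP^c$ also contains a curve $\Gamma+X$ with $X$ general in $|L-\Gamma|$. This curve has the prescribed contacts with $D$, and it has $c+1>\nu$ nodes, all off $D$. It is not counted, yet marking $\nu$ of its nodes gives a further isolated zero.
By \eqref{eq:top} and Theorem \ref{thm:known}(1), $T_{\beta,\delta}$ is strictly larger than the number of curves.
\end{proof}

\subsection{Bounds below the codimension}
Let $r=1$, and let $\lambda$ be a linear form on a quotient $A$ of $R$ which vanishes on $\fm^{i+j}A$. The form $(a,b)\mapsto\lambda(ab)$ vanishes on $\fm^iA\times\fm^jA$, so
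\begin{equation}\label{eq:half}
\operatorname{rank}\lambda\le\dim A/\fm^iA+\dim A/\fm^jA .
\end{equation}
This estimate is familiar from the study of cactus rank \cite{BR}.

\begin{eg}
Ordinary $p$-fold points of hypersurfaces form an equisingularity class, which is open in $\fm^p$. Here $c(\sigma)=\binom{n+p-1}{n}-n$, while \eqref{eq:half} gives
\[
\kappa(\sigma)\le\binom{n+\lceil p/2\rceil-1}{n}+\binom{n+\lfloor p/2\rfloor-1}{n}.
\]
For large $p$ the right side is asymptotic to $c(\sigma)/2^{n-1}$. On a surface, each ordinary $p$-fold point adds at most $\lfloor(p+1)^2/4\rfloor$ to the bound of Theorem \ref{thm:classes}, and imposes $p(p+1)/2-2$ conditions.
\end{eg}

\begin{eg}\label{eg:exp}
Let $n=4a$ and $y=x_1+\dots+x_n$. Impose a single singular point of analytic type
\[
F=x_1^3+\dots+x_n^3+y^4 .
\]
The Milnor algebra $A$ has associated graded ring $\CC[x]/(x_1^2,\dots,x_n^2)$, of dimension $2^n$. Since $\sum x_i\partial_iF-3F=y^4$, the Tjurina algebra is $A/(y^4)$. As $(y^4)^{a+1}=0$ in $A$, we get
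\[
N\ge c=\tau\ge 2^n/(a+1).
\]
By the hard Lefschetz theorem for $(\PP^1)^n$, multiplication by $y^4$ maps degree $2a-2$ of the graded ring onto degree $2a+2$. So $\fm^{2a+2}$ vanishes in the Tjurina algebra, and \eqref{eq:half} gives
\[
\kappa\le2\sum_{i\le a}\binom{4a}{i}\le2\,(256/27)^a<2\cdot1.76^{\,n}.
\]
If $\lambda\in(\fm\cK(F))^\perp$, then every $x_ix_j\lambda$ lies in $P(F)$. Therefore
\[
\kappa+\eps\le\kappa^+(\sigma)\le1+n+\binom{n+1}{2}\kappa=O(n^2\,1.76^{\,n}).
\]
\end{eg}

\begin{eg}
Let $r=n$ and $F=(x_1^2,\dots,x_n^2)$. With $A=R/(F)$ we have $R^n/\cK_e(F)=\bigoplus_iA/(x_i)$. So $c=n\,2^{n-1}$, while $\kappa+\eps\le N\le2^n$.
In higher rank, then, $c$-very ampleness can be a stronger assumption than that of \cite{Tz}. The bound of Theorem \ref{thm:main} improves on \cite{Tz} in this case as well.
\end{eg}

\end{document}
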